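\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Multiplicative Hankel forms in Schatten classes]{Bounded symbols for multiplicative Hankel forms in Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multiplicative Hankel form is a bilinear form on $\ell^2$ whose matrix entry
in position $(j,k)$ depends only on the product $jk$. Helson proved that such a
form has a bounded symbol if it is in the Hilbert--Schmidt class $S_2$, and
Brevig and Perfekt found forms in $S_p$ without bounded symbols for
$p>5.738\ldots$. We prove that there is a $p>2$ such that every form in $S_p$
has a bounded symbol. We also construct, for each $p>4$, a form in $S_p$ that
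has none.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with how fast the singular values of a multiplicative
Hankel form must decay in order to force the existence of a bounded symbol. We
show that H.~Helson's Hilbert--Schmidt condition can be relaxed to membership in
the Schatten class $S_p$ for some $p>2$, but not for any $p>4$. Both statements
come from comparing $L^p$ norms on the polytorus with constants that do not
depend on the number of variables.

Let $\alpha$ and $\beta$ run through the finitely supported sequences of
nonnegative integers. To a formal power series
$\phi=\sum_\alpha\rho_\alpha z^\alpha$ we associate the matrix
\[
H_\phi=(\rho_{\alpha+\beta})_{\alpha,\beta}.
\]
If $\alpha$ is identified with the integer
$2^{\alpha_1}3^{\alpha_2}5^{\alpha_3}\cdots$, this becomes the multiplicative
Hankel matrix $(\rho_{jk})_{j,k\ge1}$. We write $\|\cdot\|_p$ for the norm in
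$S_p$, and for a polynomial $f=\sum_\alpha c_\alpha z^\alpha$ we set
\[
[f,\phi]=\sum_\alpha c_\alpha\rho_\alpha .
\]
A bounded symbol for $H_\phi$ is a function $u$ in $L^\infty(\T^\infty)$ with
$\widehat u(\alpha)=\rho_\alpha$ for every $\alpha$. By the Hahn--Banach
theorem, there is one of norm at most $C$ if and only if
$|[f,\phi]|\le C\|f\|_{L^1}$ for all polynomials $f$. Our first result is the
following.

\begin{theorem}\label{positive}
There exists $p>2$ such that
\begin{equation}\label{main}
|[f,\phi]|\le \|f\|_{L^1}\,\|H_\phi\|_p
\end{equation}
for all $f$ and $\phi$. Thus every multiplicative Hankel form in $S_p$ has a
bounded symbol.
\end{theorem}

In one variable, every bounded Hankel form has a bounded symbol, by
Z.~Nehari's theorem \cite{Neh}. Helson \cite{Hel} asked whether this remains
true for multiplicative forms, and he proved \eqref{main} for $p=2$ by iterating
an inequality of Carleman. J.~Ortega-Cerd\`a and K.~Seip \cite{OS} gave a
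negative answer to his question, using products of linear polynomials in
separate variables. By refining their construction, O.~F.~Brevig and
K.-M.~Perfekt \cite{BP} obtained forms in $S_p$ without bounded symbols for
\[
p>p_0=\Bigl(1-\frac{\log\pi}{\log 4}\Bigr)^{-1}=5.738\ldots,
\]
and they showed that $p_0$ is in a certain sense optimal for such products. What
happens for $2<p\le p_0$ is one of the open problems in the survey of E.~Saksman
and Seip \cite{SS}. We are not aware of an earlier result for any $p$ in that
range.

Note that \eqref{main} is a refinement of hypercontractivity. If $f$ is
homogeneous of degree $m$, then
$\|H_f\|_2^2=\sum|c_\alpha|^2\prod_j(\alpha_j+1)\le2^m\|f\|_{L^2}^2$, so the case
$p=2$ contains the inequality
\begin{equation}\label{hyper}
\|f\|_{L^2}\le 2^{m/2}\|f\|_{L^1}.
\end{equation}
The Rademacher counterpart of \eqref{hyper} is the key to the estimate of the
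Sidon constant by Ortega-Cerd\`a, M.~Ouna\"{\i}es, and Seip \cite{OOS}. They
single out one index of a tetrahedral polynomial, apply hypercontractivity in the
others, and keep the dependence on the degree exponential.
For Theorem~\ref{positive}, we also single out one variable and let
the others enter through a Schatten norm. Hypercontractivity then leaves room to
increase $p$ except close to its extremal functions, which need a separate
argument.

In the opposite direction, we compare the exponential rates at which the $L^p$
norm and the $S_p$ norm of a tetrahedral polynomial grow with its degree. This
gives our second result.

\begin{theorem}\label{negative}
For every $p>4$, there is a multiplicative Hankel form in $S_p$ that has no
bounded symbol.
\end{theorem}

If $p_*$ denotes the supremum of those $p$ for which all forms in $S_p$ have
bounded symbols, then the two theorems together say that
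\[
2<p_*\le 4 .
\]
Hence both alternatives occur in the range $2<p\le p_0$. We have not determined
$p_*$ exactly; see the remark at the end of Section~5.

\section{Preliminaries on Schatten classes}

In Sections 2--4, we assume that $2<p\le2.1$ unless otherwise stated, and
$1/p+1/q=1$. The letters $c$ and $C$ denote positive absolute constants. In
particular, they depend neither on $p$ nor on the sizes of the matrices.
Integrals over $\T$ are taken with respect to normalized arc length. The norm in
$L^r(\T;S_p)$ is written $\|\cdot\|_{r,p}$, and $\|h\|$ is the norm of a scalar
function $h$ in the Hardy space $H^2$.

For finite matrices, put $\langle x,y\rangle=\tr(y^*x)$ and $J(x)=x|x|^{p-2}$.
Then $\|J(x)\|_q=\|x\|_p^{p-1}$, and the derivative of $\|\cdot\|_p^p$ at $x$ is
$p\Re\langle\cdot,J(x)\rangle$. The Clarkson--McCarthy inequality \cite{McC}
gives
\[
\|x+v\|_p^p+\|x\|_p^p\ge2\|x+v/2\|_p^p+2\|v/2\|_p^p ,
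\]
and so, by convexity,
\begin{equation}\label{convex}
\|x+v\|_p^p\ge\|x\|_p^p+p\Re\langle v,J(x)\rangle+2^{1-p}\|v\|_p^p .
\end{equation}

We also need smoothness. By a theorem of K.~Ball, E.~Carlen, and E.~Lieb
\cite{BCL}, the convex function $\Theta(x)=\|x\|_p^2$ satisfies
$\Theta(x+v)+\Theta(x-v)\le2\Theta(x)+2(p-1)\Theta(v)$. It follows that
\[
0\le\Theta(x+v)-\Theta(x)-D\Theta(x)v\le3\|v\|_p^2 .
\]
Using this for the pairs $(x,w)$, $(y,x-y)$, and $(y,x-y+w)$, we get
$(D\Theta(y)-D\Theta(x))w\le3\|w\|_p^2+3\|x-y\|_p^2$. Thus $D\Theta$ is Lipschitz
with constant $6$, and whenever $\|y\|_p=1$,
\begin{equation}\label{smooth}
\bigl|\,\|x+v\|_p^2-\|x\|_p^2-2\Re\langle v,J(y)\rangle\bigr|
\le6\|v\|_p\bigl(\|x-y\|_p+\|v\|_p\bigr).
\end{equation}

The Riesz projection $P_+$ is bounded on $L^r(\T;S_s)$ for $1<r,s<\infty$,
because $S_s$ is a UMD space \cite[Chapter~5]{HNVW}. By interpolation between
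$s=3/2$ and $s=2$, its norms on $L^{4/3}(\T;S_q)$ and $L^2(\T;S_q)$ are at most
$C$, and the latter norm, which we call $\kappa_q$, tends to $1$ as $q\to2$.

The following lemma says that orthogonality in $S_p$ is almost symmetric when
$p$ is close to $2$.

\begin{lemma}\label{orth}
Let $Q$ be an orthogonal projection. Suppose that $\|xQ\|_p\le\nu$,
$\|Qx\|_p\le\nu$, $v=QvQ$, and $\langle x,J(v)\rangle=0$. Then
\[
|\langle v,J(x)\rangle|\le(p-2)\,\nu^{p-1}\|v\|_p .
\]
\end{lemma}

\begin{proof}
We may assume that $\nu=\|v\|_p=1$. Let $x^{[s]}$ be obtained from the singular
value decomposition of $x$ by raising the nonzero singular values to the complex
power $s$. The function $F(s)=\langle x^{[s]},v^{[p-\bar s]}\rangle$ is entire,
$F(1)=0$, and $F(p-1)=\langle J(x),v\rangle$.

Let $s=\sigma+it$ with $0<\sigma<2$. Hansen's inequality \cite{Han} for the
operator monotone function $\lambda^{\sigma/2}$ gives
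$Q|x|^\sigma Q\le(Q|x|^2Q)^{\sigma/2}$. Hence
$\||x|^{\sigma/2}Q\|_{2p/\sigma}\le1$, and likewise
$\|Q|x^*|^{\sigma/2}\|_{2p/\sigma}\le1$. Since
$x^{[s]}=|x^*|^{\sigma/2}x^{[it]}|x|^{\sigma/2}$, we obtain
$\|Qx^{[s]}Q\|_{p/\sigma}\le1$. The matrix
$v^{[p-\bar s]}=Qv^{[p-\bar s]}Q$ has norm $1$ in $S_{p/(p-\sigma)}$, so
$|F(s)|\le1$ by H\"older's inequality. Schwarz's lemma in the disc $|s-1|<1$ now
gives $|F(p-1)|\le p-2$.
\end{proof}

\section{Hankel matrices with matrix entries}

In this section, $\phi(z)=\sum_n y_nz^n$ is a polynomial in one variable whose
coefficients are square matrices. We consider the block matrices
\[
H_\phi=(y_{i+j})_{i,j\ge0}\qquad\text{and}\qquad K_\phi=(y_{i+j+1})_{i,j\ge0}.
\]
Thus $K_\phi$ is the Hankel matrix of $(\phi-y_0)/z$, and it is obtained from
$H_\phi$ by deleting either the first block row or the first block column. For
$h=\sum_jh_jz^j$ in $H^2$, we set
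\[
\Gamma_\phi h(z)=\sum_{n\ge0}\Bigl(\sum_{j\ge0}h_jy_{n+j}\Bigr)z^n .
\]
If we write $[G,\phi]=\sum_n\tr(G_ny_n)$ for a matrix-valued function
$G=\sum_{n\ge 0}G_nz^n$, then
$\int_\T\tr(F(\bar\zeta)\,\Gamma_\phi h(\zeta))=[hP_+F,\phi]$. Therefore
\begin{equation}\label{dual}
\|\Gamma_\phi h\|_{2,p}=\sup_{\|F\|_{2,q}\le1}|[hP_+F,\phi]| .
\end{equation}

The proof of our first estimate uses the classical argument behind Szeg\H{o}'s
formula for the prediction error.

\begin{lemma}\label{szego}
For $2<p<4$, we have
$\|\phi\|_{p,p}^p+\|K_\phi\|_p^p\le\|H_\phi\|_p^p$.
\end{lemma}

\begin{proof}
Write $H=H_\phi$ and $K=K_\phi$. Deleting the first block row and column of
$I+H^*H$ leaves $I+K^*K$. So
\[
\det(I+H^*H)=\det(I+K^*K)\,\det\Sigma ,
\]
where the Schur complement $\Sigma$ satisfies $\Sigma\le A^*(I+H^*H)A$ for every
square summable block column $A=(A_j)$ with $A_0=I$. The blocks of $HA$ are among
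the Fourier coefficients of $\phi(\bar\zeta)A(\zeta)$, where
$A(\zeta)=\sum_jA_j\zeta^j$. Hence
\[
\Sigma\le\int_\T A(\zeta)^*W(\zeta)A(\zeta),\qquad
W(\zeta)=I+\phi(\bar\zeta)^*\phi(\bar\zeta).
\]
By the matrix Fej\'er--Riesz theorem \cite{Ros}, $W=O^*O$ on $\T$ for a matrix
polynomial $O$ that is invertible throughout the closed disc. The choice
$A(\zeta)=O(\zeta)^{-1}O(0)$ yields
\[
\log\det\Sigma\le2\log|\det O(0)|=\int_\T\log\det(I+\phi^*\phi).
\]

We apply this to $\phi/\sqrt\lambda$ for $\lambda>0$, and use the identity
$\|H\|_2^2=\|K\|_2^2+\|\phi\|_{2,2}^2$. With $\Psi(x)=x-\log(1+x)$, the result is
\[
\tr\Psi(H^*H/\lambda)\ge\tr\Psi(K^*K/\lambda)
+\int_\T\tr\Psi(\phi^*\phi/\lambda).
\]
It remains to integrate against $\lambda^{p/2-1}d\lambda$. Indeed, for $2<p<4$,
the integral $\int_0^\infty\Psi(x/\lambda)\lambda^{p/2-1}d\lambda$ is a finite
positive multiple of $x^{p/2}$.
\end{proof}

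We next bring in hypercontractivity, in a sharp distributional form due to
A.~Kulikov \cite{Kul}. Let $dA$ be normalized area measure on $\D$, and put
\[
d\tau(a)=\frac{dA(a)}{(1-|a|^2)^2},\qquad \varrho_h(a)=(1-|a|^2)|h(a)|^2 .
\]
Recall that $\varrho_h\le\|h\|^2$ and that $\varrho_h(a)\to0$ as $|a|\to1$.

\begin{theorem}[Kulikov]\label{kulikov}
If $h$ is in $H^2$ and $\|h\|=1$, then
$\tau(\{\varrho_h>t\})\le 1/t-1$ for $0<t\le1$.
\end{theorem}

If in addition $\varrho_h\le1-\varepsilon$, with $0\le\varepsilon<1$, we infer
that
\begin{equation}\label{gap}
\int_\D\varrho_h^q\,d\tau\le q\int_0^{1-\varepsilon}t^{q-2}(1-t)\,dt
\le\frac1{q-1}-\frac{\varepsilon^2}2 .
\end{equation}

\begin{lemma}\label{far}
If $\|h\|=1$ and $\varrho_h\le1-\varepsilon$, then
\begin{equation}\label{farbound}
\|\Gamma_\phi h\|_{2,p}\le\kappa_q\Bigl(\frac1{q-1}\Bigr)^{\frac1{2q}}
\Bigl(\frac1{q-1}-\frac{\varepsilon^2}{2}\Bigr)^{\frac1{2q}}\|H_\phi\|_p .
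\end{equation}
Moreover, $\|\phi\|_{4,p}\le C\|H_\phi\|_p$.
\end{lemma}

\begin{proof}
For an arbitrary finite block matrix $X$, let
$\widetilde X(a)=(1-|a|^2)\sum_{i,j}\bar a^{\,i+j}X_{ij}$. The operator norm of
$\widetilde X(a)$ is at most that of $X$, and
\[
\int_\D\|\widetilde X\|_2^2\,d\tau
=\sum_n\frac1{n+1}\Bigl\|\sum_{i+j=n}X_{ij}\Bigr\|_2^2\le\|X\|_2^2 .
\]
By interpolation, $\int_\D\|\widetilde X\|_p^p\,d\tau\le\|X\|_p^p$.

Let $G$ be in $H^2(S_q)$ with $\|G\|_{2,q}=1$, and let $g$ be the outer function
with $|g|=\|G\|_q$ on $\T$. Then $\|G\|_q\le|g|$ in $\D$. Since
\[
[hG,\phi]=\int_\D(1-|a|^2)h(a)\tr\bigl(G(a)\widetilde{H_\phi}(a)\bigr)\,d\tau(a),
\]
H\"older's inequality gives
\begin{equation}\label{hG}
|[hG,\phi]|\le\Bigl(\int_\D\varrho_g^q\,d\tau\Bigr)^{\frac1{2q}}
\Bigl(\int_\D\varrho_h^q\,d\tau\Bigr)^{\frac1{2q}}\|H_\phi\|_p .
\end{equation}
Now \eqref{farbound} follows from \eqref{dual} and \eqref{gap}.

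A nonzero $F$ in $H^1(S_q)$ can be written as $hG$ with $h$ outer and
$|h|^2=\|F\|_q$ on $\T$. So \eqref{hG} also shows that
$|[F,\phi]|\le C\|F\|_{1,q}\|H_\phi\|_p$. The last assertion follows by duality,
since $P_+$ is bounded on $L^{4/3}(\T;S_q)$.
\end{proof}

Applying Lemma~\ref{far} with $\varepsilon=0$ to $(\phi-y_0)/z$, we find that
\begin{equation}\label{tail}
\|\phi-y_0\|_{4,p}\le C\|K_\phi\|_p,\qquad
\|\Gamma_\phi k\|_{2,p}\le C\|k\|\,\|K_\phi\|_p\quad\text{if }k(0)=0 .
\end{equation}
By separating the first block column from the others, we also see that
\begin{equation}\label{corner}
\|H_{\phi-y_0}\|_p\le2\|K_\phi\|_p .
\end{equation}

\section{Proof of Theorem~\ref{positive}}

The theorem will follow by induction on the number of variables once we know that
\begin{equation}\label{step}
\|\Gamma_\phi h\|_{2,p}\le\|h\|\,\|H_\phi\|_p
\end{equation}
for polynomials $\phi$ with matrix coefficients. Lemma~\ref{far} takes care of
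those $h$ that are far from every reproducing kernel. We begin with the delicate
case, in which $\phi$ is almost constant. Here the two sides of \eqref{step} may
agree to second order. We will gain a term of order $p$ and lose only terms of
order three.

\begin{lemma}\label{local}
There is an absolute constant $\mu_0>0$ such that \eqref{step} holds whenever
$\|K_\phi\|_p\le\mu_0\|y_0\|_p$ and $h=1+k$, where $k=\sum_{j\ge2}k_jz^j$ and
$\|k\|\le1$.
\end{lemma}

\begin{proof}
We assume that $\|y_0\|_p=1$ and $\mu=\|K_\phi\|_p\le1$. Put
$\omega(y)=\langle y,J(y_0)\rangle$, and split off the part of $\phi$ that is
parallel to $y_0$ by setting
\[
b_n=\omega(y_n)\quad(n\ge2),\qquad b(z)=\sum_{n\ge2}b_nz^n,\qquad
\phi_0=\phi-by_0=y_0+\psi .
\]
Then $\omega(\psi(z))=\omega(y_1)z$. Let $E$ be the scalar matrix with entries
$b_{i+j}$ for $i,j\ge1$ and zeros in row and column $0$, and write
\[
e=\|E\|_p,\qquad\nu=\|K_{\phi_0}\|_p .
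\]
Applying $\omega$ to each block of a matrix does not increase its $S_p$ norm, as
one sees by testing against matrices of the form $Z\otimes J(y_0)$. Therefore
$e\le\mu$. The sequence $(b_n)$ is a row of $E$, so $\|b\|\le e$. The matrix
$K_b$ consists of the nonzero part of $E$ and one more row of norm $\|b\|$, so
$\|K_b\|_p\le2e$. Hence $|\mu-\nu|\le2e$, and \eqref{tail} gives
\begin{equation}\label{sizes}
\nu\le3\mu,\qquad\mu\le3\max(\nu,e),\qquad
\|\psi\|_{4,p}+\|b\|_{L^4}\le C\mu .
\end{equation}

We first estimate the left-hand side of \eqref{step}. We have
\[
\Gamma_\phi h=(1+b)\phi_0+R,\qquad R=\Gamma_\phi k-b\psi .
\]
By \eqref{tail} and \eqref{sizes}, $\|R\|_{2,p}\le C\mu(\|k\|+\mu)$ and
$\|(1+b)\phi_0-y_0\|_{2,p}\le C\mu$. Also,
$\int_\T\omega(R)=\sum_{j\ge2}k_jb_j$. Integrating \eqref{smooth} with $y=y_0$,
we thus get
\[
\|\Gamma_\phi h\|_{2,p}^2\le\int_\T|1+b|^2\|\phi_0\|_p^2
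+2\|k\|\,\|b\|+C\mu^2(\|k\|+\mu).
\]
Another application of \eqref{smooth} shows that
$\|\phi_0(\zeta)\|_p^2=1+2\Re(\omega(y_1)\zeta)+\eta(\zeta)$ with
$\|\eta\|_{L^2}\le C\mu^2$. Since $\Re b$ is orthogonal to $1$ and to
$\Re(\omega(y_1)\zeta)$, it follows that
\[
\int_\T\bigl(2\Re b+|b|^2\bigr)\|\phi_0\|_p^2\le\|b\|^2+C\mu^3 .
\]
Using $2\|k\|(\|b\|+C\mu^2)\le\|k\|^2+(\|b\|+C\mu^2)^2$, we arrive at
\begin{equation}\label{upper}
\|\Gamma_\phi h\|_{2,p}^2\le\|\phi_0\|_{2,p}^2+2\|b\|^2+\|k\|^2+C\mu^3 .
\end{equation}

We next estimate $\|H_\phi\|_p$ from below. Let $\mathbf e$ be the column
$(1,0,0,\ldots)^T$, let $\mathbf b=(0,0,b_2,b_3,\ldots)^T$, and put
$\mathbf v=\mathbf e+\mathbf b$ and $M=\mathbf e\mathbf e^T\otimes y_0$. Then
\[
H_\phi=\mathbf v\mathbf v^T\otimes y_0+N,\qquad
N=H_\psi+(E-\mathbf b\mathbf b^T)\otimes y_0 ,
\]
and $\|N\|_p\le C\mu$ by \eqref{corner}. A rotation in the plane spanned by
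$\mathbf e$ and $\mathbf b$ gives a unitary matrix $V$ with
$V\mathbf v=|\mathbf v|\mathbf e$ and $\|V-I\|_\infty\le\|b\|$. We let it act on
the block indices and obtain
\[
VH_\phi V^T=X+Z,\qquad X=H_{\phi_0}+E\otimes y_0,
\]
where
\[
Z=\|b\|^2M+(VNV^T-N)-\mathbf b\mathbf b^T\otimes y_0 .
\]
Here $\|X-M\|_p\le C\mu$ and $\|Z\|_p\le C\mu^2$. Row $0$ of $V$ is
$\mathbf v^*/|\mathbf v|$. Moreover, $N_{00}=0$ and
$\omega(N_{0n})=\omega(N_{n0})=0$ for $n\ge2$. Consequently,
\[
\langle Z,J(M)\rangle=\omega(Z_{00})
=\|b\|^2+|\mathbf v|^{-2}\sum_{i,j\ge2}\bar b_i\bar b_j\,\omega(N_{ij}),
\]
and the last sum has modulus at most $\|b\|^2\|N\|_p\le C\mu^3$. So
\eqref{smooth}, now with $y=M$, yields
\begin{equation}\label{rotated}
\|H_\phi\|_p^2\ge\|X\|_p^2+2\|b\|^2-C\mu^3 .
\end{equation}

To bound $\|X\|_p$, we observe that $J(E\otimes y_0)=J(E)\otimes J(y_0)$, and
that $\omega$ annihilates every block of $H_{\phi_0}$ with $i,j\ge1$. Hence
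Lemma~\ref{orth} applies with $x=H_{\phi_0}$, $v=E\otimes y_0$, and $Q$ the
projection onto the block indices $i\ge1$. Combining it with \eqref{convex} and
Lemma~\ref{szego}, we get
\[
\begin{split}
\|X\|_p^p&\ge\|\phi_0\|_{p,p}^p+\nu^p-p(p-2)\nu^{p-1}e+2^{1-p}e^p\\
&\ge\|\phi_0\|_{p,p}^p+\tfrac13(\nu^p+e^p).
\end{split}
\]
In the second line, we used that $p\le2.1$ and $\nu^{p-1}e\le\nu^p+e^p/2$. In
view of \eqref{sizes} and the bound $\|X\|_p\le C$, this implies
$\|X\|_p^2\ge\|\phi_0\|_{2,p}^2+c\mu^p$. Together with \eqref{upper} and
\eqref{rotated}, it gives
\[
\|\Gamma_\phi h\|_{2,p}^2\le\|H_\phi\|_p^2+\|k\|^2+C\mu^3-c\mu^p .
\]
For $\mu$ below an absolute constant, $C\mu^3\le c\mu^{2.1}\le c\mu^p$. The
lemma follows because $\|H_\phi\|_p\ge1$ and $\|h\|^2=1+\|k\|^2$.
\end{proof}

\begin{lemma}\label{global}
There exists $p>2$ such that \eqref{step} holds for every $h$ in $H^2$ and every
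polynomial $\phi$ with matrix coefficients of any size.
\end{lemma}

\begin{proof}
Let $h\ne0$. We first move a maximum point $a$ of $\varrho_h$ to the origin. Set
\[
\theta(z)=\frac{a-z}{1-\bar az},\qquad
\chi(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az},\qquad UF=\chi\cdot(F\circ\theta).
\]
The operator $U$ is a unitary involution of $L^2(\T)$ that preserves $H^2$, so it
commutes with $P_+$. It is also isometric on $L^2(\T;S_q)$, and
$\varrho_{Uh}=\varrho_h\circ\theta$. Let $\phi_1$ be the power series whose $n$th
coefficient is $\sum_j\widehat{\chi^2\theta^n}(j)\,y_j$. Then
$[Uh\cdot UG,\phi]=[hG,\phi_1]$ for all $h$ and $G$. This shows that
$H_{\phi_1}=U^TH_\phi U$ and, by \eqref{dual}, that
$\|\Gamma_\phi h\|_{2,p}=\|\Gamma_{\phi_1}(Uh)\|_{2,p}$. The coefficients of
$\phi_1$ decay geometrically, so it may be approximated by its Taylor
polynomials.

It is therefore enough to prove \eqref{step} when $\varrho_h$ is largest at $0$
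and $h(0)=1$. Then $h'(0)=0$, so $h=1+k$ with $k=\sum_{j\ge2}k_jz^j$.

Suppose that $\|K_\phi\|_p>\mu_0\|y_0\|_p$. By \eqref{corner}, we have
$\|H_\phi\|_p\le(2+1/\mu_0)\|K_\phi\|_p$, and Lemma~\ref{szego} gives
$\|\phi\|_{2,p}\le(1-c)\|H_\phi\|_p$. Hence, by \eqref{tail},
\[
\|\Gamma_\phi h\|_{2,p}\le\|\phi\|_{2,p}+\|\Gamma_\phi k\|_{2,p}
\le(1-c+C\|k\|)\|H_\phi\|_p .
\]
Taking Lemma~\ref{local} into account, we conclude that there is an absolute
constant $\delta>0$ such that \eqref{step} holds for all $\phi$ and all
$2<p\le2.1$, provided that $\|k\|\le\delta$.

If $\|k\|>\delta$, then $\varrho_{h/\|h\|}\le1-\varepsilon$ with
$\varepsilon=\delta^2/(1+\delta^2)$. The constant in \eqref{farbound} tends to
$(1-\varepsilon^2/2)^{1/4}<1$ as $p\to2$. We choose $p$ so close to $2$ that this
constant is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $p$ be as in Lemma~\ref{global}. We first prove \eqref{main} when $f$ and
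$\phi$ are polynomials in $d$ variables. For $d=0$ there is nothing to prove.
For $d\ge1$, write the variables as $(z,w)$ with $z$ in $\T$ and $w$ in
$\T^{d-1}$, and let $\phi=\sum_n\phi_n(w)z^n$. Then $H_\phi$ is the block Hankel
matrix built from the matrices $y_n=H_{\phi_n}$, which have finitely many nonzero
entries.

Given $\eta>0$, let $h$ be the outer function with
$|h(\zeta)|^2=\|f(\zeta,\cdot)\|_{L^1}+\eta$ on $\T$. The function $F=f/h$ is
bounded and analytic in $z$, it is a polynomial in $w$, and
$\|F(\zeta,\cdot)\|_{L^1}\le|h(\zeta)|$. With
$g(\zeta)=\sum_{n,j}h_j\phi_{n+j}\zeta^n$, we have
\[
[f,\phi]=\int_\T[F(\bar\zeta,\cdot),g(\zeta)] .
\]
The Hankel matrix of the polynomial $g(\zeta)$ is
$\sum_{n,j}h_jy_{n+j}\zeta^n$. So the induction hypothesis, the Cauchy--Schwarz
inequality, and Lemma~\ref{global} give
\[
|[f,\phi]|\le\int_\T|h(\bar\zeta)|\,\|H_{g(\zeta)}\|_p
\le\|h\|^2\|H_\phi\|_p=(\|f\|_{L^1}+\eta)\|H_\phi\|_p .
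\]
We now let $\eta\to0$.

Finally, let $\phi$ be any power series with $H_\phi$ in $S_p$. Setting the
variables that do not occur in $f$ equal to zero compresses $H_\phi$, and
replacing $\phi(z)$ by $\phi(rz)$ with $r<1$ multiplies it by contractions on both
sides. After these operations, the coefficients decay geometrically, and the
Hankel matrices of the Taylor polynomials converge in $S_p$. Hence \eqref{main}
holds for $\phi(rz)$, and we let $r\to1$.
\end{proof}

\section{Proof of Theorem~\ref{negative}}

Since the classes $S_p$ increase with $p$, we may assume that $4<p<9/2$. The
following lemma shows that the $L^1$ norm of $(1+w)^2$ can be lowered by a cubic
term if $|w|$ sometimes exceeds $1$.

\begin{lemma}\label{cubic}
There is a constant $C_p$ such that, for all $s\ge0$ and $\gamma>0$,
\[
\int_\T\bigl|(1+s\zeta)^2+\gamma(s\zeta)^3\bigr|
\le1+s^2-\gamma(s^2-1)_++C_p\gamma^{p/3}s^p .
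\]
\end{lemma}

\begin{proof}
Put $\vartheta=p/3-1$, so that $0<\vartheta<1/2$. For complex numbers $A\ne0$ and
$B$,
\[
|A+B|-|A|-\frac{\Re(B\bar A)}{|A|}\le\min\Bigl(\frac{|B|^2}{2|A|},\,2|B|\Bigr)
\le2|B|^{1+\vartheta}|A|^{-\vartheta}.
\]
We take $A=(1+w)^2$ and $B=\gamma w^3$ with $w=s\zeta$. Then
\[
\frac{B\bar A}{|A|}=\gamma\,\frac{w^3+s^2w^2}{1+w},
\]
and by the residue theorem its mean is $0$ for $s\le1$ and $\gamma(1-s^2)$ for
$s>1$. The mean of $|A|^{-\vartheta}$ is bounded uniformly in $s$, because
$|1+se^{ix}|\ge|\sin x|$ and $2\vartheta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
We write $\E$ for the integral over the polytorus. Let
$L=(z_1+\cdots+z_n)/\sqrt n$. By the central limit theorem,
$\liminf_{n\to\infty}\E|L|^p\ge\Gamma(1+p/2)>2$. We fix $n$ such that
\[
\Lambda=\E|L|^p>2 .
\]
As in \cite{OS,BP}, let $P=L_1\cdots L_m$ be a product of $m$ copies of $L$ in
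disjoint sets of variables. This is a tetrahedral homogeneous polynomial with
real coefficients and $[P,P]=\E|P|^2=1$. Set
\[
t=\exp\bigl(-m\Lambda^{-1}\E(|L|^p\log|L|)\bigr),\qquad w=tP .
\]
By Jensen's inequality, $t\le\Lambda^{-m/p}<1$. We will consider
\[
\phi=1-t^2+w\qquad\text{and}\qquad f=(1+w)^2+\gamma w^3 ,
\]
for which $[f,\phi]=1+t^2$.

The matrix $H_L$ interchanges the coefficient vectors of $1$ and $L$, and it
vanishes on their orthogonal complement. Hence $H_P=H_L^{\otimes m}$ permutes the
$2^m$ orthonormal vectors $\prod_{j\in S}L_j$ by passing from $S$ to its
complement. On the span of $1$ and $P$, the matrix $H_\phi$ acts as
\[
\begin{pmatrix}1-t^2&t\\t&0\end{pmatrix},
\]
which has eigenvalues $1$ and $-t^2$. Its other $2^m-2$ nonzero singular values
equal $t$. So
\begin{equation}\label{sp}
\|H_\phi\|_p\le\|H_\phi\|_p^p\le1+2^mt^p .
\end{equation}

On the other hand, $\E|w|^p=\Lambda^mt^p$. Under the probability measure with
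density $|P|^p/\Lambda^m$, our choice of $t$ makes $\log|w|$ a sum of $m$
independent, identically distributed variables with mean zero and finite positive
variance. By the central limit theorem, the event $1\le\log|w|\le\sqrt m$ has
probability at least some $c_0>0$ for all large $m$. Therefore
\[
\E(|w|^2-1)_+\ge\eta\,\E|w|^p,\qquad\eta=c_0e^{-p\sqrt m}.
\]
We choose $\gamma$ so that $C_p\gamma^{p/3-1}=\eta/2$. The distribution of $w$ is
rotation invariant, so Lemma~\ref{cubic} gives
\[
\|f\|_{L^1}\le1+t^2-\tfrac12\gamma\eta\Lambda^mt^p .
\]
Since $\gamma\eta\ge e^{-O(\sqrt m)}$ and $\Lambda>2$, we can fix $m$ so large
that $\gamma\eta\Lambda^m\ge2^{m+2}$. Then
$\|f\|_{L^1}\le(1+t^2)(1-2^mt^p)$, and \eqref{sp} yields
\begin{equation}\label{violation}
\|f\|_{L^1}\|H_\phi\|_p<[f,\phi].
\end{equation}

We finish in the same way as \cite{OS,BP}. If every multiplicative Hankel form in
$S_p$ had a bounded symbol, then the uniform boundedness principle would give
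\eqref{main} up to a constant factor. All three quantities in \eqref{violation}
are multiplicative for products in disjoint sets of variables. Taking products of
many copies of $f$ and of $\phi$, we see that no such constant exists.
\end{proof}

We have made no attempt to compute the exponent in Theorem~\ref{positive}, and
the value given by our proof is very close to $2$. Lemma~\ref{szego}, however,
holds for all $2<p<4$. Applying it in one variable at a time, we find that
$\|P\|_{L^p}\le\|H_P\|_p$ in this range for every polynomial $P$. The proof of
Theorem~\ref{negative} rests on the failure of precisely this inequality, so it
cannot be extended below $4$ by another choice of $P$. This suggests that
$p_*=4$, which we have not been able to prove.

\end{document}
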